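\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\zz}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\sss}{\mathbf s}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cfd}{\widehat{\mathit{CFD}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title[The Euler characteristic of bordered Floer homology]{A short computation of the Euler characteristic of bordered Heegaard Floer homology}
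\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a bordered $3$-manifold. Petkova showed that the class of $\cfd(Y)$ in the Grothendieck group of the surface algebra vanishes when $H_1(Y,\bdy Y)$ is infinite, and otherwise generates $|H_1(Y,\bdy Y)|$ times the top exterior power of $\ker(H_1(\bdy Y)\to H_1(Y))$. We give a short proof, including the construction of the $\Z/2$ grading and the calculation of the Grothendieck group. The grading is obtained by reducing the index formula modulo $2$, and the class is read off from one Smith normal form.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic of the Heegaard Floer homology $\widehat{\mathit{HF}}(Y)$ of a closed $3$-manifold is the determinant of the intersection matrix of a Heegaard diagram. Up to sign, it is therefore the order of $H_1(Y)$ if this group is finite, and zero if not \cite{OS}. (Homology groups have integer coefficients throughout.)

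Bordered Floer homology \cite{LOT} extends the theory to manifolds with boundary. A pointed matched circle $\zz$ determines a surface $F=F(\zz)$ of some genus $k$ and a differential algebra $\A(\zz)$, and a manifold $Y$ bounded by $F$ determines a type $D$ structure $\cfd(Y)$. The indecomposable idempotents $I(\sss)$ of the ground ring are indexed by the subsets $\sss\subset[2k]=\{1,\dots,2k\}$, as is the standard basis $a_\sss$ of $\Lambda^*H_1(F)$. Suppose a type $D$ structure $N$ has a $\Z/2$ grading $m$. Choose a basis of homogeneous elements $x$, each lying in a single idempotent $I(\bar o(x))$, and set
\begin{equation}\label{count}
[N]=\sum_x(-1)^{m(x)}a_{\bar o(x)}\in\Lambda^*H_1(F).
\end{equation}
Petkova \cite{Pet} defined such a grading on $\cfd$ by intersection signs, and showed that \eqref{count} is the right notion of Euler characteristic.

\begin{theorem}[{cf.\ \cite[Theorem 1]{Pet}}]\label{k0}
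The assignment $N\mapsto[N]$ identifies the Grothendieck group $K_0(\A(\zz))$ of finitely generated, bounded, $\Z/2$-graded type $D$ structures with $\Lambda^*H_1(F)\cong\Z^{2^{2k}}$.
\end{theorem}

Our goal is a simpler proof of her main theorem, which computes this class for every bordered manifold.

\begin{theorem}[{\cite[Theorem 4]{Pet}}]\label{main}
Suppose $(Y,\zz,\phi)$ is a bordered $3$-manifold whose boundary has genus $k$, and let $i_*\colon H_1(F)\to H_1(Y)$ be induced by $\phi$ and the inclusion. Then $[\cfd(Y)]=0$ when $b_1(Y,\bdy Y)>0$. When $b_1(Y,\bdy Y)=0$,
$$\Z\cdot[\cfd(Y)]=|H_1(Y,\bdy Y)|\,\Lambda^k\ker i_*$$
as subgroups of $\Lambda^kH_1(F)$.
\end{theorem}

There are two things to prove: that the intersection signs are compatible with the differential, and that the signed count has the stated value.

For the first, \cite[Section 7]{Pet} models the algebra by a Heegaard diagram $\mathrm{AZ}(\zz)$ and analyzes its rectangles and half-strips. That diagram and a further one are then glued on, in order to appeal to the closed case \cite{FJR}. The sequel \cite{Pet2} relies on the same argument. Hom, Lidman and Watson \cite[Appendix A]{HLW} give a long comparison of the signs with the noncommutative grading of \cite{LOT}, and Manion and Rutter \cite{MR} leave this step aside. In Section \ref{grading} we argue directly. A curve counted by the differential satisfies
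$$(g-\chi(C))+2e(B)+n=1,$$
and the parity of each of the three summands is an evident sign. The point that makes this work is that the boundary of the Heegaard surface can be treated as one more $\beta$-circle. We need no auxiliary diagram, no grading group, and no result about closed manifolds.

For the second, \cite[Section 8]{Pet} starts with the split matched circle, puts an intersection matrix in block form using dual curves, handleslides and Poincar\'e--Lefschetz duality, compares minors, and reaches other circles by arcslides. The sutured generalization in \cite{MR} passes through a version of the Alexander functor of Florens and Massuyeau \cite{FM}. In Section \ref{euler} we drop the distinction between $\alpha$-arcs and $\alpha$-circles. Both sides of Theorem \ref{main} are then images, under the same projection, of invariants of a single map $\Z^{g+k}\to\Z^g$, which we may take to be diagonal. This treats all $\zz$ at once and uses no duality.

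Several ingredients are borrowed. The signs are Petkova's, modeled on \cite{FJR}, and a formula for the sign of a strands diagram in terms of endpoints and inversions appears in \cite{HLW}. For closed diagrams, the relation between $\chi(C)$ and permutations is familiar from the evenness of the index $J_+$ in \cite{KMVW}. Assembling the maximal minors of a presentation matrix into one exterior form is the idea of Lescop's Alexander function \cite{Les,FM}. The short proof of Theorem \ref{k0} in Section \ref{grothendieck} is essentially Petkova's, and is included for completeness. We do not revisit the results of \cite{Pet} on $\A_\infty$-modules, gluing and satellites. The only Floer-theoretic input is the construction of $\cfd$, which we recall next.

\section{Background}\label{background}

The material in this section is from \cite[Chapters 2--6]{LOT}.

\subsection{The strands algebra}

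A pointed matched circle $\zz$ consists of an oriented circle $Z$, a basepoint $z$, a set $\mathbf a\subset Z\setminus z$ of $4k$ points, ordered along $Z\setminus z$, and a two-to-one map $M\colon\mathbf a\to[2k]$. Write $M^{-1}(i)=\{i^-<i^+\}$, numbered so that $1^-<\dots<(2k)^-$. Attaching oriented $1$-handles along these pairs to a disk bounded by $Z$ is required to leave one boundary circle, and capping it off gives $F$. Let $a_i$ be the class of the loop that follows the $i$th handle from $i^+$ to $i^-$ and returns through the disk. These classes form a basis of $H_1(F)$. For $\sss\subset[2k]$, let $J(\sss)$ be the increasing list of its elements, and let $a_\sss$ be the wedge of the corresponding $a_i$ in that order.

A \emph{strands diagram} is a bijection $f\colon S\to T$ with $f(p)\ge p$ for all $p$, where $S,T\subset\mathbf a$ and $M$ is injective on each of $S$ and $T$. It induces a bijection $\bar f\colon M(S)\to M(T)$. The strand at $p$ is \emph{horizontal} if $f(p)=p$, and \emph{moving} otherwise. The diagrams span a differential algebra over $\mathbb F_2$. The product of $f\colon S\to T$ and $f'\colon T\to U$ is $f'\circ f$ if their inversion numbers add, and all other products vanish. The differential of $f$ is the sum of the diagrams that differ from $f$ by a transposition and have one inversion fewer.

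Add to a diagram all those obtained from it by transferring some of its horizontal strands to the matched points. These sums form a basis of the differential subalgebra $\A=\A(\zz)$. All summands of a basis element have the same $\bar f$. The basis elements without moving strands are the idempotents $I(\sss)$, where $\sss=M(S)$, and they span the ground ring $\I$, a product of copies of $\mathbb F_2$.

A \emph{chord} $\rho$ is an interval in $Z\setminus z$ with endpoints $\rho^-<\rho^+$ in $\mathbf a$. Let $a(\rho)$ be the sum of the basis elements whose only moving strand goes from $\rho^-$ to $\rho^+$. Thus:
\begin{enumerate}
\item[(A)] If $I(\sss)a(\rho)\ne0$, then $M(\rho^-)\in\sss$, and $I(\sss)a(\rho)$ is a basis element whose bijection $\bar f$ sends $M(\rho^-)$ to $M(\rho^+)$ and fixes the rest of $\sss$.
\end{enumerate}

\subsection{Type $D$ structures}

Tensor products are over $\I$. A \emph{type $D$ structure} is an $\I$-module $N$, here always finitely generated, with an $\I$-linear map $\delta\colon N\to\A\otimes N$ that extends by the Leibniz rule to a differential on $\A\otimes N$. Morphisms, homotopies and mapping cones are those of the differential modules $\A\otimes N$. Put $\delta_0=\id$ and $\delta_r=(\id_\A\otimes\delta_{r-1})\circ\delta$. We call $N$ \emph{bounded} if $\delta_r=0$ for large $r$. In the $\Z/2$-graded setting, $\delta$ is odd and morphisms are even.

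\subsection{Heegaard diagrams and $\cfd$}

A bordered manifold is a compact, connected, oriented $3$-manifold $Y$ with an identification $\phi\colon F\to\bdy Y$. It is described by a diagram $\HH=(\Sigma,\balpha,\bbeta,z)$ with $\bdy\HH=-\zz$. Here $\Sigma$ is an oriented surface of genus $g$ with boundary $-Z$. The set $\bbeta$ consists of disjoint interior circles $\beta_1,\dots,\beta_g$. The set $\balpha$, transverse to $\bbeta$, consists of disjoint arcs $\alpha_1,\dots,\alpha_{2k}$ and circles $\alpha_{2k+1},\dots,\alpha_{g+k}$, where the arc $\alpha_i$ has endpoints $i^\pm$.

To recover $Y$, cap $\Sigma$ with a disk, fill in the handlebody $V$ with meridians $\beta_1,\dots,\beta_g$, and attach $2$-handles to $V$ along the $\alpha$-circles. Under $\phi$, the capping disk and the $\alpha$-arcs correspond to the initial disk and the cores of the $1$-handles of $F$.

For $x\in\balpha$, let $\nu(x)$ be the index of the $\alpha$-curve through $x$. A \emph{generator} is a tuple $\xx=(x_1,\dots,x_g)$ with $x_j\in\balpha\cap\beta_j$, such that the $\nu(x_j)$ are distinct and include the indices of all the $\alpha$-circles. The $k$ unused indices form a set $\bar o(\xx)\subset[2k]$.

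The structure $\cfd(\HH)$ is defined when $\HH$ is provincially admissible. It is bounded when $\HH$ is admissible, and every bordered manifold has an admissible diagram. We write $\cfd(Y)$ for $\cfd(\HH)$, where $\HH$ is any provincially admissible diagram for $Y$. The generators form a basis, with $\xx$ in the idempotent $I(\bar o(\xx))$, and $\delta\xx$ is a sum of terms $a\otimes\yy$ with
\begin{equation}\label{term}
a=I(\bar o(\xx))\,a(\rho_1)\cdots a(\rho_n)\,I(\bar o(\yy))\ne0,\qquad n\ge0.
\end{equation}
Our chords are oriented along $Z=-\bdy\Sigma$, so they are written $-\rho_l$ in \cite{LOT}.

A \emph{region} is one of the compact surfaces with corners obtained by cutting $\Sigma$ along $\balpha\cup\bbeta$, and a \emph{domain} is an integer combination of regions. The \emph{Euler measure} of a region is $e(R)=\chi(R)-\frac14\#\{\text{corners of }R\}$, and $e$ is extended linearly to domains.

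Each term \eqref{term} comes from a holomorphic curve in $\Sigma\times[0,1]\times\mathbb R$. Let $B$ be its domain, and let $C$ be its source with the boundary punctures filled in, a compact orientable surface. We use only the following properties \cite[Sections 5.2, 5.7 and 6.1]{LOT}.
\begin{enumerate}
\item[(C1)] The boundary of $C$ is divided by $2g$ vertices, labeled $x_1,\dots,x_g,y_1,\dots,y_g$, into $g$ \emph{$\alpha$-sides} and $g$ \emph{$\beta$-sides}, each parametrized by the $\mathbb R$-coordinate $t$. The $j$th $\beta$-side runs along $\beta_j$ from $x_j$ to $y_j$. The $j$th $\alpha$-side runs from $x_j$ to $y_{\tau(j)}$, for some permutation $\tau$ of $[g]$.
\item[(C2)] The $\alpha$-sides move continuously in $\balpha$, except at times $t_1<\dots<t_n$. At time $t_l$ exactly one of them jumps, from $\rho_l^+$ to $\rho_l^-$.
\item[(C3)] Modulo $2$, the part of $\bdy B$ in $\bbeta$ is the sum of the $\beta$-sides, and the part in $\bdy\Sigma$ is $\rho_1+\dots+\rho_n$.
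\item[(C4)] The curve has index one, that is, $g-\chi(C)+2e(B)+n=1$.
\end{enumerate}
The formula for the index in (C4) is \cite[Proposition 5.8]{LOT}.

\section{A $\Z/2$ grading from the index formula}\label{grading}

Orient each arc $\alpha_i$ from $i^+$ to $i^-$, the $\alpha$- and $\beta$-circles arbitrarily, and $\bdy\Sigma$ as $Z$. Put
$$\bgamma=\bbeta\cup\bdy\Sigma,$$
and let $\eps(p)=\pm1$ be the intersection sign of $\balpha$ with $\bgamma$ at $p$. An arc enters $\Sigma$ at $i^+$ and leaves at $i^-$, so $\eps(i^\pm)=\pm1$, independently of the diagram.

For a list $L$ of distinct integers, let $\sgn L$ be the sign of the permutation that sorts it. For a bijection $h$ from $\sss$ to another set of integers, put $\sgn h=\sgn h(J(\sss))$. This is multiplicative under composition. To a generator $\xx$ we associate the list
$$L(\xx)=\big(\nu(x_1),\dots,\nu(x_g),\,J(\bar o(\xx))\big),$$
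a permutation of $[g+k]$. Define the signs of a strands diagram $f\colon S\to T$ and of a generator $\xx$ by
$$s(f)=\sgn\bar f\,\prod_{p\in S}\eps(p)\eps(f(p)),\qquad
s(\xx)=\sgn L(\xx)\prod_{j=1}^g\eps(x_j),$$
and define $m\in\Z/2$ by $s=(-1)^m$.

\begin{remark}
Up to an overall shift, this is the grading of \cite[Section 7]{Pet}, which is the one used in \cite[Theorem 4]{Pet}. Indeed, $\eps(p)\eps(q)$ is the sign of the point of $\mathrm{AZ}(\zz)$ that represents a strand from $p$ to $q$. For a generator, sort the first $g$ entries of $L(\xx)$ and then move the last $k$ entries past the $g-k$ circles. This shows that $s(\xx)$ is $(-1)^{k(g-k)}$ times Petkova's sign.
\end{remark}

\begin{lemma}\label{algebra}
The function $m$ makes $\A$ a differential $\Z/2$-graded algebra.
\end{lemma}

\begin{proof}
In a nonzero product of diagrams $S\to T\to U$, the induced bijections compose and each point of $T$ contributes $\eps(p)^2=1$, so $s$ is multiplicative. A term of the differential keeps $S$ and $T$ and changes $\bar f$ by a transposition, so it has the opposite sign. Horizontal strands contribute $1$ to the product defining $s(f)$, so each basis element of $\A$ is homogeneous.
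\end{proof}

Next we compute the parity of $2e$. Write $\bdy_{\bgamma}B$ for the part of $\bdy B$ that lies in $\bgamma$.

\begin{lemma}\label{corners}
If $B$ is a domain and $\bdy(\bdy_{\bgamma}B)\equiv p_1+\dots+p_q\pmod 2$, with $p_i\in\balpha\cap\bgamma$, then
$$(-1)^{2e(B)}=\eps(p_1)\cdots\eps(p_q).$$
\end{lemma}

\begin{proof}
Both sides are multiplicative in $B$, so we may assume that $B$ is a region $R$. Each corner of $R$ is an end of exactly one of its $\bgamma$-edges, so the right side is the product of $\eps$ over the corners of $R$.

Follow a boundary circle of $R$, keeping $R$ on the left. If it has corners, its edges alternate between $\balpha$ and $\bgamma$, so in any case it has an even number $2r$ of corners. Label an edge $+1$ if we traverse it along its orientation, and $-1$ if not. We turn left at every corner $p$. Hence $\eps(p)$ is the product of the two adjacent labels at the $r$ turns from $\balpha$ to $\bgamma$, and minus that product at the $r$ turns from $\bgamma$ to $\balpha$. Each label occurs twice, so the circle contributes $(-1)^r$. Since $2e(R)=2\chi(R)-\sum r$, summed over the boundary circles, the lemma follows.
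\end{proof}

\begin{proposition}\label{graded}
The function $m$ makes $\cfd(\HH)$ a $\Z/2$-graded type $D$ structure. That is, $s(\xx)s(a)s(\yy)=-1$ for each term $a\otimes\yy$ of $\delta\xx$.
\end{proposition}

\begin{proof}
By \eqref{term} and (A), $a$ is the product of basis elements $I(\sss_{l-1})a(\rho_l)$ with bijections $\bar f_l\colon\sss_{l-1}\to\sss_l$, where $\sss_0=\bar o(\xx)$ and $\sss_n=\bar o(\yy)$. Put $\bar f=\bar f_n\circ\dots\circ\bar f_1$. By Lemma \ref{algebra},
$$s(a)=\sgn\bar f\,\prod_{l=1}^n\eps(\rho_l^-)\eps(\rho_l^+).$$
We find the parities of the three terms $g-\chi(C)$, $2e(B)$ and $n$ of (C4).

Since $C$ is orientable, $\chi(C)$ has the parity of the number of its boundary circles. By (C1), these correspond to the cycles of $\tau$. Therefore
\begin{equation}\label{one}
(-1)^{g-\chi(C)}=\sgn\tau.
\end{equation}

By (C3) and Lemma \ref{corners},
\begin{equation}\label{two}
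(-1)^{2e(B)}=\prod_{j=1}^g\eps(x_j)\eps(y_j)\prod_{l=1}^n\eps(\rho_l^-)\eps(\rho_l^+).
\end{equation}

For $0\le l\le n$, form a list $L_l$ as follows. For $j\le g$, its $j$th entry is the index of the curve that carries the $j$th $\alpha$-side once the first $l$ jumps have occurred. Its last $k$ entries are $\bar f_l\circ\dots\circ\bar f_1(J(\sss_0))$. Thus $L_0=L(\xx)$. In passing from $L_{l-1}$ to $L_l$, one of the first $g$ entries changes from $M(\rho_l^+)$ to $M(\rho_l^-)$, by (C2), and one of the last $k$ entries changes from $M(\rho_l^-)$ to $M(\rho_l^+)$, by (A). So each step is a transposition. The final list $L_n$ is $L(\yy)$ with its first $g$ entries reordered by $\tau$ and its last $k$ entries in the order $\bar f(J(\sss_0))$. Therefore
\begin{equation}\label{three}
(-1)^n=\sgn L(\xx)\,\sgn L(\yy)\,\sgn\tau\,\sgn\bar f.
\end{equation}

Multiply \eqref{one}, \eqref{two} and \eqref{three}. The left side is $-1$ by (C4), and the right side is $s(\xx)s(a)s(\yy)$.
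\end{proof}

\section{The Grothendieck group}\label{grothendieck}

The group $K_0(\A)$ has a generator $\langle N\rangle$ for each homotopy type of bounded $\Z/2$-graded type $D$ structure, and relations $\langle\mathrm{Cone}(N\to N')\rangle=\langle N'\rangle-\langle N\rangle$. In particular, the grading shift satisfies $\langle N[1]\rangle=-\langle N\rangle$. A graded substructure $N'\subset N$ splits off as an $\I$-module, which exhibits $N$ as the cone of a morphism $(N/N')[1]\to N'$. Hence $\langle N\rangle=\langle N'\rangle+\langle N/N'\rangle$.

\begin{proof}[Proof of Theorem \ref{k0}]
The total length of the strands of a diagram is additive under products and preserved by the differential. So the basis elements with a moving strand span a differential ideal of $\A$, with quotient $\I$. Reduction modulo this ideal turns $\A\otimes N$ into a complex of $\I$-modules with underlying module $N$, and it preserves homotopy equivalences and cones. The coefficient of $a_\sss$ in $[N]$ is the Euler characteristic of the summand $I(\sss)N$ of this complex. Thus $\langle N\rangle\mapsto[N]$ is a well-defined homomorphism.

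Let $P_\sss$ be the structure with $\delta=0$ and one even generator, in the idempotent $I(\sss)$. The elements $[P_\sss]=a_\sss$ form a basis of $\Lambda^*H_1(F)$, so it remains to see that the $\langle P_\sss\rangle$ generate $K_0(\A)$. Given a bounded $N$, put $N_r=\ker\delta_r$. Tensoring over $\I$ is exact, so $N_r=\delta^{-1}(\A\otimes N_{r-1})$. It follows that $0=N_0\subset N_1\subset\cdots$ is a finite filtration of $N$ by graded substructures, and that $\delta$ vanishes on each $N_r/N_{r-1}$. These quotients are therefore sums of structures $P_\sss$ and $P_\sss[1]$.
\end{proof}

\begin{remark}
In \cite{Pet}, unbounded structures are allowed as well, and are replaced by bounded ones at the outset. This makes no difference to Theorem \ref{main}, since below we evaluate \eqref{count} whether or not $\cfd(\HH)$ is bounded.
\end{remark}

\section{The Euler characteristic of $\cfd$}\label{euler}

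Let $E$ be the free abelian group with basis $e_1,\dots,e_{g+k}$, one element for each $\alpha$-curve. Define
$$D=(D_1,\dots,D_g)\colon E\to\Z^g,\qquad D_j(e_i)=\sum_{x\in\alpha_i\cap\beta_j}\eps(x).$$
Let $\pi\colon E\to H_1(F)$ be the surjection that sends $e_i$ to $a_i$ if $\alpha_i$ is an arc, and to $0$ if $\alpha_i$ is a circle. We also write $\pi$ for the induced map of exterior algebras. We express both sides of Theorem \ref{main} in terms of $D$ and $\pi$.

\begin{lemma}\label{topology}
We have $H_1(Y,\bdy Y)\cong\coker D$ and $\ker i_*=\pi(\ker D)$.
\end{lemma}

\begin{proof}
Intersection numbers with the meridian disks identify $H_1(V)$ with $\Z^g$. Then $D(e_i)$ is the class of $\alpha_i$, where the arcs are closed up in the capping disk. The $2$-handles kill the $\alpha$-circles, so
$$H_1(Y)=\Z^g/D(\ker\pi),\qquad i_*(\pi v)=Dv+D(\ker\pi)\quad\text{for }v\in E.$$
Since $\bdy Y$ is connected, $H_1(Y,\bdy Y)\cong\coker i_*\cong\coker D$. Also, $i_*(\pi v)=0$ if and only if $v\in\ker D+\ker\pi$, which gives the second claim.
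\end{proof}

For $\xi\in E^*$, let $\iota_\xi$ denote contraction with $\xi$ on $\Lambda^*E$, the antiderivation with $\iota_\xi v=\xi(v)$ for $v\in E$. It is linear in $\xi$, and $\iota_\xi^2=0$. Put
$$\omega=\iota_{D_g}\cdots\iota_{D_1}(e_1\wedge\dots\wedge e_{g+k})\in\Lambda^kE.$$

\begin{lemma}\label{expand}
We have $[\cfd(\HH)]=\pi(\omega)$.
\end{lemma}

\begin{proof}
Substitute $D_j=\sum_{x\in\balpha\cap\beta_j}\eps(x)e^*_{\nu(x)}$ in $\omega$. This gives one term for each tuple $(x_1,\dots,x_g)$ with $x_j\in\balpha\cap\beta_j$. The term is zero if some $\alpha$-curve is used twice, and it is killed by $\pi$ if some $\alpha$-circle is unused. The remaining tuples are the generators. For a generator $\xx$,
$$e_1\wedge\dots\wedge e_{g+k}=\sgn L(\xx)\;e_{\nu(x_1)}\wedge\dots\wedge e_{\nu(x_g)}\wedge e_{\bar o(\xx)},$$
where $e_{\bar o(\xx)}$ is the wedge of the unused $e_i$ in increasing order. The contractions remove the first $g$ factors in turn, so $\xx$ contributes $s(\xx)a_{\bar o(\xx)}$ to $\pi(\omega)$.
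\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The element $\omega$ is alternating and multilinear both in the $e_i$ and in the $D_j$. So a change of basis in $E$ or in $\Z^g$ changes it at most by a sign. By the Smith normal form, we may choose a basis $v_1,\dots,v_{g+k}$ of $E$ and a basis of $\Z^g$ in which $D_j=d_jv_j^*$ for $1\le j\le g$, with integers $d_j\ge0$. Lemmas \ref{expand} and \ref{topology} now give
$$[\cfd(\HH)]=\pm d_1\cdots d_g\;\pi v_{g+1}\wedge\dots\wedge\pi v_{g+k},\qquad H_1(Y,\bdy Y)\cong\bigoplus_{j=1}^g\Z/d_j\Z.$$

If $b_1(Y,\bdy Y)>0$, then some $d_j$ is zero, and so is $[\cfd(\HH)]$. Otherwise, $d_1\cdots d_g=|H_1(Y,\bdy Y)|$, and $v_{g+1},\dots,v_{g+k}$ generate $\ker D$. By Lemma \ref{topology}, the $k$ elements $\pi v_{g+1},\dots,\pi v_{g+k}$ generate $\ker i_*$, so their wedge generates $\Lambda^k\ker i_*$.
\end{proof}

In particular, $[\cfd(\HH)]$ depends, up to sign, only on the bordered manifold.

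\end{document}
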